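\documentclass[12pt,reqno]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\CA}{{\cal A}}
\newcommand{\CQ}{{\cal Q}}
\newcommand{\FN}{F_N}
\newcommand{\cvn}{\mathrm{cv}_N}
\newcommand{\Curr}{\mathrm{Curr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\inv}{^{-1}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\R}{\mathbb R}
\def\epsilon{\varepsilon}
\def\bar{\overline}
\def\tilde{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Dual $\R$-tree metrics for free groups:\\
Iwip automorphisms and mixed distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

The transverse measure of a geodesic lamination on a hyperbolic surface
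does two jobs. It is a measure on the space of lifted leaves, that is, a
geodesic current, and it is also the metric of the dual $\R$-tree. Each of
these two objects can be read off from the other.

\smallskip

For a free group $\FN$ of rank $N\geq 2$ the two jobs come apart. A tree
$T$ with dense orbits in the boundary $\partial\cvn$ of unprojectivized
Outer space has a dual lamination $L(T)$, and an equivariant map $\CQ^2$
sends each leaf to a point of the metric completion $\bar T$. Coulbois,
Hilion and Lustig \cite{chl3} used this map to turn a current carried by
$L(T)$ into a measure on $\bar T$, and they took the mass of a segment as a
new distance between its endpoints. This {\em dual distance} is {\em zero},
{\em positive} or {\em infinite throughout $T$} if all arcs of $T$ have,
respectively, zero mass, finite non-zero mass, or infinite mass. Otherwise
it is {\em mixed}. The tree is {\em dually uniquely ergodic} if $L(T)$
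carries only one current up to scale, and the dual distance is then written
$d_*$.

\smallskip

The basic examples are the forward limit trees $T_\alpha$ of automorphisms
$\alpha$ which are irreducible with irreducible powers (iwip). Such an
$\alpha$ is {\em geometric} if it is induced by a surface homeomorphism. It
is {\em parageometric} if it is not geometric although $T_\alpha$ is a
geometric tree in the sense of \cite{gl}. For non-geometric $\alpha$ the
tree $T_\alpha$ is dually uniquely ergodic. For geometric $\alpha$ the
boundary of the surface gives a second current, and we let $d_*$ denote the
distance defined by the transverse measure.

The main theorem of \cite{chl3} says that $d_*$ is zero or infinite
throughout $T_\alpha$ if the stretching factors $\lambda_\alpha$ and
$\lambda_{\alpha\inv}$ differ. We remove this hypothesis, and we decide
which alternative holds.

\begin{thm}\label{thm:iwip}
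Let $\alpha$ be any iwip automorphism of $\FN$. The dual distance $d_*$ on
$T_\alpha$ is
\begin{enumerate}
\item a positive multiple of the metric of $T_\alpha$, if $\alpha$ is
geometric;
\item infinite throughout $T_\alpha$, if $\alpha$ is parageometric;
\item zero throughout $T_\alpha$, in all other cases.
\end{enumerate}
\end{thm}

The closest earlier result is due to Coulbois \cite{coul}, who showed that
the limit set $\CQ^2(L(T_\alpha))$ is self-similar, of Hausdorff dimension
$\ln\lambda_{\alpha\inv}/\ln\lambda_\alpha$. The dimension alone does not
say whether the measure lives on $T_\alpha$ or on
$\bar T_\alpha\ssm T_\alpha$. We settle this by a density argument in his
self-similar decomposition.

\smallskip

Conjecture~5.4 of \cite{chl3} asserts that the dual distance of a dually
uniquely ergodic tree is never mixed. Our second result decides the
conjecture in every rank. Recall that a tree is {\em arational} if every
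proper free factor acts freely and simplicially on its minimal subtree.

\begin{thm}\label{thm:mixed}
The conjecture is true for $N\leq 3$ and false for every $N\geq4$. More
precisely:
\begin{enumerate}
\item Let $T\in\partial\cvn$ have dense orbits and be dually uniquely
ergodic. If $d_*$ is mixed, then $N\geq 4$, the action is free, $T$ is not
arational, and no two distinct points of $T$ have dual distance zero.
\item For every $N\geq4$ there is a dually uniquely ergodic tree in
$\partial\cvn$, with dense orbits, which contains an arc of finite non-zero
dual length and an arc of infinite dual length.
\end{enumerate}
\end{thm}

The counterexamples are assembled from copies of a single tree of rank
three.

\begin{thm}\label{thm:three}
There is a free, arational, dually uniquely ergodic tree
$T\in\partial\mathrm{cv}_3$ with dense orbits such that $d_*$ is positive
throughout $T$, while some point of $\bar T$ is at infinite dual distance
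from the points of $T$.
\end{thm}

On this tree the metric and the dual distance give two invariant length
measures which are not proportional. Bestvina, Field and Kwak \cite{bfk}
ask whether the simplex of dual currents of a non-geometric (in their
terminology: free) arational tree always has the same dimension as its
simplex of length measures. Theorem~\ref{thm:three} shows that in rank
three it need not.

The use of rapidly growing parameters to obtain several invariant measures
goes back to Keane \cite{keane}; for trees see \cite{mart,npr,bgt,bfk}.
Dynnikov and Skripchenko \cite{ds} found band complexes of thin type whose
typical leaf has two ends, which means that the limit set has positive
length, and they showed that this is incompatible with self-similarity.
The new point in our construction is to have a unique current which
induces a finite length measure, and a second length measure besides.

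\section{Trees, laminations and currents}
\label{sec:background}

We use the notation of \cite{chl3}. A current is a non-zero
$\FN$-invariant and flip-invariant Radon measure on $\partial^2\FN$. Once a
basis $\CA$ is chosen, a point of $\partial^2\FN$ is an oriented line in
the Cayley tree. The lines through the vertex $1$ form a compact set, which
is identified with the space of biinfinite reduced words, and a current
restricts to a finite shift-invariant measure on it. The integer current of
an element $w\neq1$ is written $\mu_w$.

Trees in $\partial\cvn$ are minimal and very small. If orbits are dense,
arc stabilizers are trivial. An {\em arc} is a non-degenerate compact
segment. Every point of $\bar T\ssm T$ is an extremal point of $\bar T$.

\begin{rem}\label{rem:facts}
We need the following facts about a tree $T\in\partial\cvn$ with dense
orbits.

\smallskip\noindent
(1) The orbit map $w\mapsto wP$ of any $P\in T$ extends to a map
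$\CQ:\partial\FN\to\bar T\cup\partial T$, which is independent of $P$, and
the extension is continuous for the observers' topology \cite{ll,chlobs}.
The lamination $L(T)$ consists of the lines $\xi$ whose two ends have the
same image $\CQ^2(\xi)$, and $\CQ^2:L(T)\to\bar T$ is continuous for the
metric topology. Equivalently, $L(T)$ is the intersection over $\epsilon>0$
of the closures of the sets of axes of elements $w\neq1$ with
$\|w\|_T<\epsilon$ \cite{chl2}.

In particular, if a free factor $G$ preserves a subtree $Y$, then $\CQ^2$
maps $L(T)\cap\partial^2G$ into the closure $\bar Y$ of $Y$ in $\bar T$. If
$Y$ is a non-trivial minimal $G$-tree with dense orbits, then
$L(Y)=L(T)\cap\partial^2G$, and the two maps $\CQ^2$ agree there.

\smallskip\noindent
(2) For a basis $\CA$ and $P\in T$ put $\vol(\CA,P)=\sum_{a\in\CA}d(P,aP)$.
If a leaf $\xi$ of $L(T)$ passes through the vertex $g$ of the Cayley tree,
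then
\[
d(gP,\CQ^2(\xi))\leq 3\,\vol(\CA,P).
\]
Indeed, the bounded backtracking constant of the orbit map is at most
$\vol(\CA,P)$ \cite{gjll}, and the images of both ends of $\xi$ eventually
stay within twice this constant of $\CQ^2(\xi)$
\cite[Proposition~3.1]{ll}.

\smallskip\noindent
(3) If the action is free, then only finitely many orbits of points have
more than two preimages under $\CQ$ \cite{ch}.

\smallskip\noindent
(4) Branch points are dense in every arc, and there are only finitely many
orbits of directions at branch points \cite{gl}.

\smallskip\noindent
(5) Every free minimal action of a free group of rank at most two on an
$\R$-tree is simplicial \cite{harr,cv}.
\end{rem}

For a current $\mu$ carried by $L(T)$ we write $\nu=\CQ^2_*\mu$. This is an
$\FN$-invariant measure on $\bar T$, and the dual distance between $P$ and
$P'$ is $\nu([P,P'])$.

\begin{lem}\label{lem:atoms}
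If the action on $T$ is free, then $\nu$ has no atoms.
\end{lem}

\begin{proof}
Suppose that $P\in\bar T$ is an atom. After translating $P$, the set of
leaves through $1$ with image $P$ has positive measure. By Poincar\'e
recurrence for the shift, this set contains two leaves $\xi$ and
$g\inv\xi$ with $g\neq1$. Then $g$ fixes $P$, so it is elliptic in $T$.
\end{proof}

\section{The dual metric for iwip automorphisms}
\label{sec:iwip}

In this section $\alpha$ is a non-geometric iwip automorphism and
$T=T_\alpha$.

\begin{rem}\label{rem:iwip}
The following is known.

\smallskip\noindent
(1) The action on $T$ is free and has dense orbits. There is a homothety
$H$ of $T$ with ratio $\lambda_\alpha$ such that $Hw=\alpha(w)H$ for all
$w\in\FN$, and $H\CQ^2=\CQ^2\alpha$. There is a train track representative
$f:\tau\to\tau$ of $\alpha$, whose transition matrix is primitive with
Perron--Frobenius eigenvalue $\lambda_\alpha$, and an equivariant
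surjection $i:\tilde\tau\to T$ which is injective on legal paths and
satisfies $i\tilde f=Hi$. See \cite{bh,gjll,ll}.

\smallskip\noindent
(2) Up to scale, $L(T)$ carries a unique current $\mu$, and
$\alpha\inv_*\mu=\lambda_{\alpha\inv}\mu$ \cite[\S5]{chl3}. Hence
$\nu(HZ)=\lambda_{\alpha\inv}\nu(Z)$ for all Borel sets $Z\subset\bar T$.

\smallskip\noindent
(3) The support of $\mu$ is the attracting lamination $\Lambda$ of
$\alpha\inv$ defined in \cite{bfh}, which is minimal. The set
$L(T)\ssm\Lambda$ consists of finitely many orbits of leaves, and each end
of such a leaf is also an end of a leaf of $\Lambda$ \cite{kl,chr}.

\smallskip\noindent
(4) For a basis $\CA$, let $\Omega_\CA$ be the image under $\CQ^2$ of the
set of leaves of $L(T)$ through $1$. Its convex hull $K_\CA\subset\bar T$
is the {\em heart}. The tree $T$ is geometric if and only if, for every
basis, $K_\CA$ is a finite subtree of $T$ \cite[Corollary~6.1]{chl4}.

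\smallskip\noindent
(5) If $\alpha$ is parageometric, then
$\lambda_\alpha>\lambda_{\alpha\inv}$ \cite{hm}.
\end{rem}

We begin with a form of the scaling argument of \cite{chl3}.

\begin{lem}\label{lem:scaling}
If $\nu(T)>0$ and $\lambda_\alpha\neq\lambda_{\alpha\inv}$, then $d_*$ is
infinite throughout $T$.
\end{lem}

\begin{proof}
For an edge $e$ of $\tau$ let $J_e\subset T$ be the image of a lift of $e$.
Then $H^nJ_e$ is a concatenation of translates of arcs $J_{e'}$, one for
each edge $e'$ of the path $f^n(e)$. Since $\nu$ has no atoms, the vector
$(\nu(J_e))_e$, with entries in $[0,\infty]$, is an eigenvector of the
transition matrix for the eigenvalue $\lambda_{\alpha\inv}$. By primitivity
its entries are all zero, all finite and positive, or all infinite. The
first case gives $\nu(T)=0$. The second gives
$\lambda_{\alpha\inv}=\lambda_\alpha$ by the Perron--Frobenius theorem. So
all entries are infinite. Every arc of $T$ overlaps a translate of some
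$J_e$, and therefore contains a translate of some $H^{-n}J_{e'}$. Thus it
has infinite measure.
\end{proof}

\begin{prop}\label{prop:interior}
One has $\nu(T)>0$ if and only if the tree $T$ is geometric.
\end{prop}

\begin{proof}
If $T$ is geometric, it contains $\Omega_\CA$, which has positive measure.

Conversely, assume $\nu(T)>0$. Let $f':\tau'\to\tau'$ be a train track
representative of $\alpha\inv$, with lift $\tilde f'$ corresponding to
$\alpha\inv$. For an oriented edge $e$ of $\tilde\tau'$, let $C_e$ be the
compact open subset of $\Lambda$ formed by the leaves which cross $e$
positively. The map $\tilde f'$ sends each leaf $\xi$ of $\Lambda$
homeomorphically onto $\alpha\inv(\xi)$. Hence, as in \cite{coul}, $C_e$ is
the disjoint union of the finitely many sets $\alpha^{-n}(C_{e'})$ for
which $(\tilde f')^n(e')$ crosses $e$ positively. Call these the tiles of
level $n$. The partitions into tiles refine one another. The image
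$H^{-n}\CQ^2(C_{e'})$ of a tile has diameter $O(\lambda_\alpha^{-n})$.

Since $T$ is a countable union of arcs, there are an arc $J$ and an edge
$e$ such that $B=C_e\cap(\CQ^2)\inv(J)$ has positive measure. Let $B_n$ be
the union of the tiles of level $n$ which meet $B$. As $J$ is closed, the
sets $B_n$ decrease to $B$, so $\mu(B)/\mu(B_n)\to1$. We can therefore
choose a tile of each level such that the proportion of the tile which lies
in $B$ tends to $1$. Apply $\alpha^n$, which multiplies $\mu$ by a
constant, and recall that there are finitely many orbits of edges. After
translating and passing to a subsequence, we obtain one edge $e_0$ and arcs
$J_n$ with
\begin{equation}\label{eq:density}
\mu\bigl(C_{e_0}\cap(\CQ^2)\inv(J_n)\bigr)\longrightarrow\mu(C_{e_0}).
\end{equation}

Suppose that three points of $\CQ^2(C_{e_0})$ do not lie on a common arc.
Choose open balls around them so small that no arc meets all three. The
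preimage of each ball in $C_{e_0}$ is a non-empty open subset of the
support of $\mu$, so it has positive measure. This contradicts
(\ref{eq:density}). Thus the compact set $\CQ^2(C_{e_0})$ lies in the
segment between two of its points at maximal distance.

Now fix a basis $\CA$, and let $\Lambda_1$ be the compact set of leaves of
$\Lambda$ through $1$. By minimality, the translates of $C_{e_0}$ and of
its flip cover $\Lambda$. Finitely many of them cover $\Lambda_1$, so
$\CQ^2(\Lambda_1)$ lies in a finite union of segments.

Let $\xi$ be a leaf of $L(T)\ssm\Lambda$. By Remark~\ref{rem:iwip}~(3), all
but finitely many vertices $g$ of $\xi$ lie on a leaf of $\Lambda$ which
shares an end with $\xi$. For these $g$ we have
$\CQ^2(g\inv\xi)\in\CQ^2(\Lambda_1)$. There are finitely many orbits of
such leaves, so $\Omega_\CA\ssm\CQ^2(\Lambda_1)$ is finite. It follows that
$K_\CA$ is a finite subtree of $\bar T$.

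Finally, a point $P\in K_\CA\ssm T$ would be extremal in $K_\CA$, and hence
equal to $\CQ^2(\xi)$ for a leaf $\xi$ through $1$. The points $g\inv P$,
for $g$ a vertex of $\xi$, would be pairwise distinct points of
$K_\CA\ssm T$, all extremal. This is impossible in a finite tree. So
$K_\CA\subset T$, and $T$ is geometric by Remark~\ref{rem:iwip}~(4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iwip}]
For a geometric automorphism, $T_\alpha$ is dual to a measured lamination
on a surface, and the measure of the set of leaves which map into an arc
is, up to a constant factor, the length of that arc; see
\cite[\S\S1 and 4]{chl3}. If $\alpha$ is parageometric, then
$\nu(T_\alpha)>0$ by Proposition~\ref{prop:interior}, and
Lemma~\ref{lem:scaling} applies by Remark~\ref{rem:iwip}~(5). In the
remaining cases $T_\alpha$ is not a geometric tree, and
Proposition~\ref{prop:interior} gives $\nu(T_\alpha)=0$.
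\end{proof}

\begin{cor}
If $\alpha$ is a non-geometric iwip automorphism with
$\lambda_\alpha\leq\lambda_{\alpha\inv}$, then $d_*$ is zero throughout
$T_\alpha$. This applies to the inverse of every parageometric
automorphism. \qed
\end{cor}

\section{Dually uniquely ergodic trees}
\label{sec:positive}

The next lemma belongs to a known circle of results on transverse families;
compare \cite{rey,chr} and \cite[Lemma~5.2]{hw}. We include a proof of the
form we need.

\begin{lem}\label{lem:family}
Let $T\in\partial\cvn$ have dense orbits. Let $Y\subset T$ be a
non-degenerate closed subtree whose distinct translates share at most one
point, and assume that the stabilizer $G$ of $Y$ acts freely on $Y$. Then
$G$ is a free factor of $\FN$, and it contains non-trivial elements of
arbitrarily small translation length.
\end{lem}

\begin{proof}
Take a short oriented arc in $Y$. By Remark~\ref{rem:facts}~(4), some
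$g\in\FN$ maps the forward direction at one branch point of this arc to the
forward direction at another. Then $gY\cap Y$ contains an arc, so $g\in G$,
and $\|g\|_T$ is at most the length of the chosen arc. This proves the
second assertion.

Fix a basis $\CA$, with Cayley tree $S$. Let $K\subset T$ be a finite
subtree which meets $aK$ for all $a\in\CA$ and shares an arc with $Y$. Put
$K_g=gK$ for a vertex $g$ of $S$, and $K_e=gK\cap gaK$ for an edge
$e=[g,ga]$. The vertices and edges $s$ for which $K_s\cap Y$ contains an
arc form a $G$-invariant subgraph of $S$. Let $C$ be its component through
$1$, and let $G_K$ be the stabilizer of $C$ in $G$. The groups $G_K$
increase with $K$ and exhaust $G$. Increasing chains of free factors are
stationary, so it suffices to show that $G_K$ is a free factor.

We first check that $C/G_K$ is finite. To a vertex $g$ of $C$ associate the
piece $Y_g=K\cap g\inv Y$. Vertices in different $G_K$-orbits give
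different translates $g\inv Y$, so their pieces share at most one point.
Thus the lengths of the pieces have a finite sum, and each point of $K$
lies in finitely many pieces. Call a piece singular if it contains a branch
point of $K$ or an endpoint of one of the trees $K\cap aK$,
$a\in\CA^{\pm1}$. There are finitely many singular pieces. If $g$ and $ga$
are adjacent in $C$ and $Y_g$ is not singular, then $Y_g\subset K\cap aK$,
so $a\inv Y_g\subset Y_{ga}$. Hence adjacent non-singular pieces have equal
length. So, after removing the finitely many singular vertices from the
connected, locally finite graph $C/G_K$, all components are finite.
Therefore $C/G_K$ is finite.

Now consider the simply connected band complex
$\tilde\Sigma=\bigcup_sK_s\times s\subset T\times S$. The finite complexes
\[
\Sigma=\tilde\Sigma/\FN,\qquad
\Sigma_Y=\bigl(\tilde\Sigma\cap(Y\times C)\bigr)/G_K
\]
have fundamental groups $\FN$ and $G_K$, and the natural map
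$\Sigma_Y\to\Sigma$ induces the inclusion. Subdivide so that this map sends
cells to cells, the cells being vertices, vertical edges (on which the
$T$-coordinate is constant), horizontal edges and rectangles. Let
$D\subset\Sigma_Y$ be the union of the vertices and vertical edges.

Distinct translates of $Y$ share no arc, and distinct $G$-translates of $C$
are disjoint. So $\Sigma_Y\ssm D$ injects into $\Sigma$. By the definition
of $C$, a rectangle of $\Sigma$ adjacent to a horizontal edge in the image
is itself in the image. Thus the complement $\Sigma'$ of the image of
$\Sigma_Y\ssm D$ is a subcomplex, and $\Sigma$ is obtained by attaching
$\Sigma_Y$ to $\Sigma'$ along $D$. A cycle in $D$ would give a non-trivial
element of $G$ fixing a point of $Y$, so $D$ is a forest. Hence $\Sigma$ is
homotopy equivalent to the union of $\Sigma_Y$, $\Sigma'$ and finitely many
arcs joining them, and $G_K$ is a free factor.
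\end{proof}

\begin{prop}\label{prop:positive}
Let $T\in\partial\cvn$ have dense orbits and be dually uniquely ergodic.
\begin{enumerate}
\item[(a)] If some arc of $T$ has measure zero, then the action is free and
$d_*$ is zero throughout $T$.
\item[(b)] If the action is not free, then $d_*$ is infinite throughout
$T$.
\item[(c)] If $d_*$ is mixed, then a proper free factor of rank at least
three acts non-simplicially on its minimal subtree.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mu$ be the current. If an element $c\neq1$ fixes a point $P$, then
$\mu_c$ is carried by $L(T)$. So $\mu$ is a multiple of $\mu_c$, and $\nu$
is a positive multiple of the counting measure on the orbit of $P$.

\smallskip
(a) Let $P_0$ lie on an arc of measure zero, and put
$Y^\circ=\{P\in T\mid\nu([P_0,P])=0\}$. This is a non-degenerate subtree
whose translates are equal or disjoint. Let $Y$ be its closure in $T$. The
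interior of every arc of $\bar Y$ lies in $Y^\circ$. Hence distinct
translates of $Y$ share at most one point, and $Y$ and $Y^\circ$ have the
same stabilizer $G$. If some $c\in G\ssm\{1\}$ fixed a point $P\in Y$, then
$P$ would be an atom, so $P\notin Y^\circ$, and $P$ would be extremal in
$Y$. Then $c$ would fix the arc $[P,P_0]\cap[P,cP_0]$, which is impossible.
So Lemma~\ref{lem:family} applies.

Extend a basis of $G$ to a basis of $\FN$, and choose $g_j\in G\ssm\{1\}$
with $\|g_j\|_T\to0$. A projective accumulation point of the currents
$\mu_{g_j}$ is carried by $L(T)$, and also by the set of biinfinite words
in the basis of $G$. By uniqueness this accumulation point is $[\mu]$. So
$\mu$ is carried by the translates of $\partial^2G$, and by
Remark~\ref{rem:facts}~(1) the measure $\nu$ is concentrated on the
translates of $\bar Y$.

If $c\neq1$ were elliptic, then $\mu$ would be a multiple of $\mu_c$, so a
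conjugate of $c$ would lie in $G$ and fix a point of $Y$. Thus the action
is free, and $\nu$ has no atoms. An arc of $T$ meets each translate of
$\bar Y$ in a possibly empty segment, whose interior is a countable union
of arcs of measure zero. Hence every arc has measure zero.

\smallskip
(b) Here $\nu$ is a multiple of a counting measure. An arc of finite
measure would contain an arc of measure zero, contrary to (a).

\smallskip
(c) By (a) and (b), the action is free and no arc has measure zero. So
there are arcs of finite measure and arcs of infinite measure. For $P_0$ on
an arc of the first kind, $Y^\circ=\{P\in T\mid\nu([P_0,P])<\infty\}$ is a
non-degenerate proper subtree whose translates are equal or disjoint. As
before, Lemma~\ref{lem:family} applies to its closure. The stabilizer $G$
of $Y^\circ$ is thus a free factor, and it is proper because $T$ is
minimal. It acts freely, with arbitrarily small translation lengths, so not
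simplicially. Its rank is at least three by Remark~\ref{rem:facts}~(5).
\end{proof}

This proves part (1) of Theorem~\ref{thm:mixed}.

\section{A tree with one current and two metrics}
\label{sec:example}

We now prove Theorem~\ref{thm:three}. The tree is the limit of a sequence
of Cayley trees. Two of the three generators follow a continued fraction
algorithm with large partial quotients. The third one carries almost all of
the metric and almost none of the current.

\subsection*{The construction}

Start with a basis $\CA_0=\{a_0,b_0,x_0\}$ of $F_3$. Given
$\CA_n=\{a_n,b_n,x_n\}$ and an integer $t_n$, put $k_n=t_n^3$ and
$z_n=a_n\inv b_na_nb_n$, and define a new basis $\CA_{n+1}$ by
\begin{equation}\label{eq:forward}
a_{n+1}=b_n\inv,\qquad
x_{n+1}=x_n\,b_n^{t_n^2}z_n^{t_n},\qquad
b_{n+1}=b_n^{k_n}a_n\,x_{n+1}^{-7}.
\end{equation}
When $n$ is fixed we drop the index, and we write $A,B,X$ for
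$a_{n+1},b_{n+1},x_{n+1}$. The inverse substitution is
\begin{equation}\label{eq:backward}
a=A^kBX^7,\qquad b=A\inv,\qquad
x=X\,(AX^{-7}B\inv ABX^7)^t\,A^{t^2}.
\end{equation}
Set $q_n=k_0\cdots k_{n-1}$, with $q_0=1$.

Let $D_n$ be the largest length of an element of $\CA_n$ written in
$\CA_0$, or of an element of $\CA_0$ written in $\CA_n$. For a current
$\eta$ and a word $w$ in $\CA_n$, let $\eta_n(w)$ be the measure of the
cylinder of $w$ with respect to $\CA_n$. Fix a metric on the compact space
$\mathbb P\Curr(F_3)$. We choose each $t_n$ so large that
\begin{equation}\label{eq:growth}
t_n\geq 2^{n+8}D_n
\end{equation}
and that the set
\[
U_n=\Bigl\{[\eta]\ \Big|\ \eta_n(a_n)+\eta_n(x_n)\leq
\frac{20}{t_n}\,\eta_n(b_n)\Bigr\}
\]
has diameter at most $2^{-n}$. This is possible because, as $t_n$ grows,
these compact sets decrease to the single point $[\mu_{b_n}]$.

Call a reduced word in $\CA_n$ {\em legal} if it contains neither $ba$ nor
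$xb$ nor their inverses. Equivalently, for each two-letter subword
$y\inv y'$, the letters $y$ and $y'$ lie in different classes of the
partition
\[
\{a,b\inv\},\qquad\{a\inv\},\qquad\{b,x\inv\},\qquad\{x\}.
\]
The three words in (\ref{eq:backward}) are legal. The images of the letters
in these four classes begin with $A$, $X\inv$, $A\inv$ and $X$
respectively, and these lie in four different classes. Hence
(\ref{eq:backward}) transforms legal words into legal words, without
cancellation.

Two estimates will be used later. Let $r_n$ be the number of letters
$a_n^{\pm1}$ in $a_0$, written in $\CA_n$, and let $|\cdot|_0$ denote word
length in $\CA_0$. From (\ref{eq:backward}) and (\ref{eq:forward}) we get
\[
k_nr_n\leq r_{n+1}\leq k_nr_n+2t_n^2D_n,\qquad
|b_{n+1}|_0\leq k_n|b_n|_0+8t_n^2D_n.
\]
By (\ref{eq:growth}) we have $\prod_n(1+8D_n/t_n)<2$, and so
\begin{equation}\label{eq:counts}
q_n\leq r_n\leq 2q_n,\qquad |b_n|_0\leq 2q_n.
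\end{equation}
In particular $D_n\geq q_n$ and $t_{n+1}>k_n$.

Next we assign lengths $\ell$ to all the letters, so that each letter of
$\CA_n$ has the same length as the word (\ref{eq:backward}) which
represents it, and so that
\begin{equation}\label{eq:lengths}
\ell(x_0)=1,\qquad \ell(a_n),\,\ell(b_n)\leq\ell(x_n)/t_n
\quad\text{for all }n.
\end{equation}
For this, give the letters $a_p,b_p,x_p$ the lengths $0,0,1$, compute the
lengths at the levels $n<p$ by (\ref{eq:backward}), and rescale so that
$\ell(x_0)=1$. The inequalities in (\ref{eq:lengths}) hold for $n\leq p$ by
descending induction: those at level $n+1$ give
$\ell(a),\ell(b)\leq8\ell(X)$, whereas $\ell(x)\geq14t\,\ell(X)$. Now take
a limit along a subsequence of values of $p$.

No $\ell(x_n)$ vanishes, since otherwise all lengths at level $n$ would
vanish, and with them $\ell(x_0)$. By (\ref{eq:backward}) all lengths are
then positive. The sum $v_n=\ell(a_n)+\ell(b_n)+\ell(x_n)$ tends to zero,
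and $6v_n<7\ell(x_n)$.

Let $S_n$ be the Cayley tree of $\CA_n$ with these edge lengths. The
identity of $F_3$ extends to equivariant $1$-Lipschitz surjections
$S_n\to S_{n+1}$, which are isometric on legal paths. Let $T$ be the
$\R$-tree obtained as the quotient of $S_0$ by the limit pseudo-distance,
and let $P\in T$ be the image of $1$. Each $S_n$ maps onto $T$,
isometrically on legal paths, and $\vol(\CA_n,P)=v_n$. Powers of a letter
are legal, so $T$ is a union of axes and hence minimal. It is very small,
being the limit of the $S_n$ \cite{cl}, and its orbits are dense because
$v_n\to0$. Thus $T\in\partial\mathrm{cv}_3$.

\subsection*{The dual lamination}

Fix $n$ and put $u=b^{t^2}z^t$, so that $X=xu$. A leaf of $L(T)$ gives
three biinfinite reduced words:
\[
W\text{ in }\{a,b,x\},\qquad W'\text{ in }\{a,b,X\},\qquad
W''\text{ in }\{A,B,X\}.
\]
When we pass from $W'$ to $W$, no letter $x^{\pm1}$ cancels, since a
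non-trivial word in $a,b$ between two opposite letters $X^{\pm1}$ is at
worst conjugated by $u$. For the same reason, the letters $a^{\pm1}$ of
$W'$ correspond bijectively to the letters $B^{\pm1}$ of $W''$.

A {\em syllable} of a reduced word is a maximal subword which is a power of
one letter. In the reduced form of a product of reduced words, the exponent
of each syllable is a sum of exponents of syllables in the same letter,
with at most one taken from each factor.

\begin{lem}\label{lem:leaves}
In $W$, the letters $x^{\pm1}$ occur infinitely often in both directions.
Between two consecutive ones there are at most $4t+2$ letters $a^{\pm1}$,
and each of them is adjacent to a $b$-syllable of length at least $t^2/2$.
\end{lem}

\begin{proof}
No leaf contains $X^{\pm7}$. Indeed, this word is legal, so
Remark~\ref{rem:facts}~(2) would give $7\ell(X)\leq6v_{n+1}$.

It follows that in $W'$ every letter $a$ is followed by $X^{\pm1}$. For if
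it were followed by $a$ or by $b^{\pm1}$, then the final $X^7$ of
$a=A^kBX^7$ would survive in $W''$. Applying this also to the flipped leaf,
we see that every maximal subword of $W'$ in $a,b$ has the form
\begin{equation}\label{eq:shape}
g=a^{-\epsilon}b^ja^{\delta},\qquad\epsilon,\delta\in\{0,1\},
\end{equation}
where for the moment the power of $b$ may be infinite. The maximal subwords
of $W$ in $a,b$ are the reduced forms of
\begin{equation}\label{eq:four}
g,\qquad ug,\qquad gu\inv,\qquad ugu\inv,
\end{equation}
where $g$ may be empty in the two middle cases. The $a$-syllables of $u$
and of $g$ have length one. So those of $W$ have length at most three.

This holds at every level, so the $A$-syllables of $W''$ have length at
most three. As $B=b^kaX^{-7}$, a maximal subword of $W'$ in $b,X$ arises
from a subword of $W''$ in $A,X$ by multiplying it by at most one of
$X^{-7},b^{-k}$ on the left, and by at most one of $b^k,X^7$ on the right.
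Therefore the exponent $j$ in (\ref{eq:shape}) is finite, and within $3$ of
one of $0,k,-k$. The first two assertions now follow from (\ref{eq:four}).

A letter $x$ of $W$ is followed by the reduced form of $b^{t^2}h$ with
$h=z^tg$, or of $b^{t^2}hb^{-t^2}$ with $h=z^tgz^{-t}$ and $g\neq1$. In the
second case $h$ is not a power of $b$, because for $i\neq0$ the reduced
word $z^{-t}b^iz^t$ has $4t$ letters $a^{\pm1}$ and so differs from $g$. In
both cases, the exponents of $b$ in $h$ are within $5$ of $0$, $k$ or $-k$.
So $x$ is followed by a $b$-syllable of length at least $t^2-5\geq t^2/2$.
For the letters $x\inv$, consider the flipped leaf.
\end{proof}

\begin{prop}\label{prop:unique}
The tree $T$ is dually uniquely ergodic. If its current $\mu$ is normalized
by $\mu_0(a_0)+\mu_0(b_0)+\mu_0(x_0)=1$, then
$\mu_n(b_n^3)\geq1/(8q_n)$ for all $n$.
\end{prop}

\begin{proof}
By \cite[Lemma~3.4]{chl3} the lamination $L(T)$ carries a current. Let
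$\eta$ be any such current. We count letters in long windows of $W$ and
integrate. A syllable has only two neighbours, so Lemma~\ref{lem:leaves}
gives
\[
\eta_n(a)\leq(4t+2)\,\eta_n(x),\qquad \eta_n(x)\leq\frac{4}{t^2}\,\eta_n(b).
\]
Hence $[\eta]\in U_n$ for all $n$, and this determines $[\eta]$.

The inequality $1\leq\sum_{y\in\CA_n}\mu_n(y)\,|y|_0$ is the triangle
inequality in the case of a normalized integer current, and it holds for
$\mu$ because these currents are projectively dense
\cite[Proposition~3.5]{chl3}. By (\ref{eq:counts}) and (\ref{eq:growth}) it
gives
\[
1\leq\mu_n(b)\,(2q_n+20D_n/t_n)\leq4q_n\,\mu_n(b).
\]
If a letter $b$ does not start the word $b^3$, then one of the next two
letters is $a^{\pm1}$ or $x^{\pm1}$. So
$\mu_n(b)-\mu_n(b^3)\leq4(\mu_n(a)+\mu_n(x))\leq\mu_n(b)/2$, and the
estimate follows.
\end{proof}

\subsection*{The dual distance}

Let $C_n$ be the set of leaves of $L(T)$ which, in $S_n$, pass through
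$b_n\inv,1,b_n,b_n^2$ in this order. It is compact, and
$\mu(C_n)=\mu_n(b_n^3)$. Let $I_n=[P,a_nP]$ and $I=I_0$.

\begin{lem}\label{lem:nested}
For $1\leq i\leq k_n-2$, the sets $a_{n+1}^iC_{n+1}$ are pairwise disjoint
subsets of $C_n$, and the arcs $a_{n+1}^iI_{n+1}$ are subarcs of $I_n$ with
disjoint interiors.
\end{lem}

\begin{proof}
We mark the position of the vertex $1$ by a dot. For a leaf in $C_{n+1}$
the word $W''$ contains $B\cdot BB$. Since the letters $a$ do not cancel,
$W'$ contains $X\inv\cdot b^kaX\inv$. Since the letters $x\inv$ do not
cancel and $u\inv$ begins with $b\inv$, the word $W$ contains
$x\inv\cdot b^ka$. The translate of the leaf by $A^i=b^{-i}$ thus reads
$x\inv b^i\cdot b^{k-i}a$. It lies in $C_n$, and it determines $i$. The
statement on arcs holds because $a=A^kBX^7$ is a legal word.
\end{proof}

Define
\[
\Gamma_n=\{a_1^{i_0}\cdots a_n^{i_{n-1}}\mid 1\leq i_j\leq k_j-2\},
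\qquad E=\bigcap_n\,\bigcup_{g\in\Gamma_n}gC_n.
\]
By the lemma the inner unions are disjoint, and they decrease with $n$. The
set $\Gamma_n$ has $\prod_{j<n}(k_j-2)\geq q_n/2$ elements. So
Proposition~\ref{prop:unique} gives $1/16\leq\mu(E)\leq1$. By the
invariance of $\mu$, the sets $E\cap gC_n$ with $g\in\Gamma_n$ all have the
same measure, whence
\begin{equation}\label{eq:mass}
\frac1{16q_n}\leq\mu(E\cap gC_n)\leq\frac2{q_n}.
\end{equation}
In particular $\mu$ has a non-atomic part, so it is not a multiple of an
integer current. Hence the action on $T$ is free, and $\nu$ has no atoms.

A leaf $\xi\in E\cap gC_n$ lies, for every $p\geq n$, in a set $g_pC_p$
with $g_p\in\Gamma_p$ and $g_pI_p\subset gI_n$. It passes through the
vertex $g_p$ of $S_p$, so $\CQ^2(\xi)=\lim g_pP$ by
Remark~\ref{rem:facts}~(2). Thus
\begin{equation}\label{eq:inside}
\CQ^2(E\cap gC_n)\subset gI_n\subset I\qquad(g\in\Gamma_n),
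\end{equation}
and (\ref{eq:mass}) yields
\begin{equation}\label{eq:lower}
\nu(I_n)\geq\frac1{16q_n}.
\end{equation}
An upper bound for $\nu(I)$ has to take all translates of $E$ into account.
For this we use a packing estimate.

\begin{lem}\label{lem:packing}
At most $4q_n$ translates of $I_n$ with pairwise disjoint interiors fit
into $I$.
\end{lem}

\begin{proof}
Suppose $hI_n\subset I$. For $p>n$ consider the legal paths
$\gamma_p=[1,a_0]$ and $\delta_p=[h,ha_n]$ in $S_p$. The length of the
intersection of two segments in a tree is a continuous function of the
distances between their endpoints. So the length of $\gamma_p\cap\delta_p$
tends to that of $I\cap hI_n$, which is the full length of $\delta_p$.
Hence, for large $p$, the path $\gamma_p$ contains all of $\delta_p$ except
for two end segments which are shorter than every edge of $S_{n+1}$.

The path $\delta_{n+1}$ reads $A^kBX^7$. So $\gamma_p$ contains the images
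of $k_n-1$ of its edges labelled $A$. These account for at least
$(k_n-1)q_p/q_{n+1}\geq q_p/(2q_n)$ edges of $\delta_p$ labelled $a_p$.
Translates of $I_n$ with disjoint interiors give paths $\delta_p$ without
common edges, as these paths embed in $T$. By (\ref{eq:counts}), the path
$\gamma_p$ has at most $2q_p$ edges labelled $a_p^{\pm1}$. The bound
follows.
\end{proof}

\begin{prop}\label{prop:finite}
One has $\nu(I)\leq16$.
\end{prop}

\begin{proof}
Let $Z$ be the compact set $\CQ^2(E)\subset I$. By
Remark~\ref{rem:facts}~(3), the fibre of $\CQ^2$ over any point of $Z$
outside a countable set consists of a leaf of $E$ and its flip. As $\nu$
has no atoms, (\ref{eq:mass}) and (\ref{eq:inside}) give, for every Borel
set $Z'\subset Z$ and every $n$,
\begin{equation}\label{eq:cover}
\nu(Z')\leq\frac4{q_n}\,\#\{g\in\Gamma_n\mid gI_n\cap Z'\neq\emptyset\}.
\end{equation}

The restriction of $\mu$ to the preimage of $F_3Z$ is a current carried by
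$L(T)$. By uniqueness it equals $\mu$, so $\nu$ is concentrated on $F_3Z$.
On each translate of $Z$ the measure $\nu$ is finite, hence inner regular.
It is therefore enough to show that $\nu(Z_1)+\dots+\nu(Z_s)\leq16$
whenever $Z_1,\dots,Z_s$ are disjoint compact sets with
$Z_j\subset I\cap h_jZ$ for some $h_j\in F_3$.

For each $j$, consider the arcs $h_jgI_n$ with $g\in\Gamma_n$ which meet
$Z_j$. They are subarcs of $h_jI$ with disjoint interiors, and they meet
the segment $I\cap h_jI$. So all but at most two of them lie in $I$. For
large $n$, arcs belonging to different values of $j$ are disjoint, since
their length tends to zero. By Lemma~\ref{lem:packing} there are then at
most $4q_n+2s$ arcs in total. Now (\ref{eq:cover}) gives
$\sum_j\nu(Z_j)\leq16+8s/q_n$, and we let $n$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We have seen that $T$ is free and dually uniquely ergodic, with dense
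orbits. It is arational by Remark~\ref{rem:facts}~(5). Since
$0<\nu(I)<\infty$, and since $d_*$ is not mixed by
Proposition~\ref{prop:positive}~(c), the dual distance is positive
throughout $T$.

Put $w_0=1$ and $w_n=w_{n-1}a_n^{q_n}$. By induction, $w_n$ is a legal word
in $\CA_n$ ending in $a_n^{q_n}$: after the substitution
(\ref{eq:backward}), the word $w_{n-1}$ ends in $x_n$, and $x_na_n$ is
legal. So the segments $[P,w_nP]$ increase, and $[w_{n-1}P,w_nP]$ is a
concatenation of $q_n$ translates of $I_n$. By (\ref{eq:lengths}) and
(\ref{eq:growth}) its length is at most $q_n/t_n\leq2^{-n}$, while by
(\ref{eq:lower}) its measure is at least $1/16$. Hence the points $w_nP$
converge to a point $P_\infty\in\bar T$ with $\nu([P,P_\infty])=\infty$.
As arcs of $T$ have finite measure, $P_\infty$ lies outside $T$, at
infinite dual distance from every point of $T$.
\end{proof}

\section{Mixed dual distances}
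\label{sec:mixed}

One additional generator suffices to move the point $P_\infty$ into the
interior of a tree, and this can be done without creating new currents. We
keep the notation of the last section.

\begin{proof}[Proof of Theorem~\ref{thm:mixed}~(2)]
Let $r=N-3\geq1$ and $\FN=F_3*F(s_1,\dots,s_r)$. Choose points
$R_1,R_1',\dots,R_r,R_r'$ of $\bar T$ in $2r$ distinct $F_3$-orbits, with
$R_1=P_\infty$ and $R_1'=P$. Let $S$ be the Bass--Serre tree whose vertices
are the cosets $gF_3$, and whose edges join $gF_3$ to $gs_jF_3$. Take a
copy $g\bar T$ of $\bar T$ for each vertex, and for each edge identify
$gR_j$ with $gs_jR_j'$. The result is an $\R$-tree with an isometric
$\FN$-action, a graph of actions in the sense of \cite{lev}.

The group $F_3$ acts freely on $\bar T$, and the chosen points lie in
distinct orbits. So distinct edges of $S$ give distinct gluing points, and
the action of $\FN$ is free. Let $T'$ be the minimal subtree. It contains
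$T$, and the orbit of $P$ is dense, so $T'\in\partial\cvn$. It also
contains $s_1P=P_\infty$, and hence the arc $[P,P_\infty]$.

We claim that a leaf $\xi$ of $L(T')$ crosses at most one edge of $S$, in
the sense that at most one edge separates its ends. Given $\epsilon>0$,
choose $n$ with $v_n<\epsilon$, and $h_j,h_j'\in F_3$ with
$d(h_jP,R_j)<\epsilon$ and $d(h_j'P,R_j')<\epsilon$. Then $\CA_n$ and the
elements $h_j\inv s_jh_j'$ form a basis $\CA'$ of $\FN$ with
$\vol(\CA',P)<(2r+1)\epsilon$. Collapsing the $\CA_n$-edges in its Cayley
tree gives $S$, and the edge from $gF_3$ to $gs_jF_3$ comes from the edge
$[gh_j,gs_jh_j']$. If $\xi$ crosses this edge, then
Remark~\ref{rem:facts}~(2) shows that
$d(\CQ^2(\xi),gR_j)\leq(6r+4)\epsilon$. Since $\epsilon$ is arbitrary,
$\CQ^2(\xi)=gR_j$. The gluing point determines the edge, and the claim
follows.

Thus, in the basis $\CA_0\cup\{s_1,\dots,s_r\}$, a leaf of $L(T')$ contains
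at most one letter $s_j^{\pm1}$. The words with exactly one such letter
form a null set for every finite shift-invariant measure. By
Remark~\ref{rem:facts}~(1), the leaves with none are the translates of the
leaves of $L(T)$. So, by Proposition~\ref{prop:unique}, the only current
carried by $L(T')$ is, up to scale, the sum of the translates $g_*\mu$ over
the cosets $gF_3$.

Its image under $\CQ^2$ is the sum of the measures $g_*\nu$. Distinct
copies of $\bar T$ share at most one point, and $\nu$ has no atoms, so this
sum restricts to $\nu$ on $\bar T$. In $T'$ we therefore have
\[
\frac1{16}\leq d_*(P,a_0P)\leq16
\qquad\text{and}\qquad
d_*(P,s_1P)=\infty.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{bfh} M.~Bestvina, M.~Feighn and M.~Handel, Laminations, trees, and
irreducible automorphisms of free groups, {\em Geom. Funct. Anal.} 7 (1997),
215--244.

\bibitem{bfk} M.~Bestvina, E.~Field and S.~Kwak, Nonunique ergodicity on the
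boundary of Outer space, arXiv:2409.15591.

\bibitem{bgt} M.~Bestvina, R.~Gupta and J.~Tao, Limit sets of unfolding
paths in Outer space, arXiv:2207.06992.

\bibitem{bh} M.~Bestvina and M.~Handel, Train tracks and automorphisms of
free groups, {\em Ann. of Math.} 135 (1992), 1--51.

\bibitem{cl} M.~Cohen and M.~Lustig, Very small group actions on $\R$-trees
and Dehn twist automorphisms, {\em Topology} 34 (1995), 575--617.

\bibitem{coul} T.~Coulbois, Fractal trees for irreducible automorphisms of
free groups, {\em J. Mod. Dyn.} 4 (2010), 359--391.

\bibitem{ch} T.~Coulbois and A.~Hilion, Rips induction: index of the dual
lamination of an $\R$-tree, {\em Groups Geom. Dyn.} 8 (2014), 97--134.

\bibitem{chlobs} T.~Coulbois, A.~Hilion and M.~Lustig, Non-unique
ergodicity, observers' topology and the dual algebraic lamination for
$\R$-trees, {\em Illinois J. Math.} 51 (2007), 897--911.

\bibitem{chl2} T.~Coulbois, A.~Hilion and M.~Lustig, $\R$-trees and
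laminations for free groups II: The dual lamination of an $\R$-tree,
{\em J. Lond. Math. Soc.} 78 (2008), 737--754.

\bibitem{chl3} T.~Coulbois, A.~Hilion and M.~Lustig, $\R$-trees and
laminations for free groups III: Currents and dual $\R$-tree metrics,
{\em J. Lond. Math. Soc.} 78 (2008), 755--766. Numbering as in
arXiv:0706.0677.

\bibitem{chl4} T.~Coulbois, A.~Hilion and M.~Lustig, $\R$-trees, dual
laminations, and compact systems of partial isometries, {\em Math. Proc.
Cambridge Philos. Soc.} 147 (2009), 345--368.

\bibitem{chr} T.~Coulbois, A.~Hilion and P.~Reynolds, Indecomposable
$F_N$-trees and minimal laminations, {\em Groups Geom. Dyn.} 9 (2015),
567--597.

\bibitem{cv} M.~Culler and K.~Vogtmann, The boundary of outer space in rank
two, in {\em Arboreal group theory}, MSRI Publ. 19, Springer, 1991,
189--230.

\bibitem{ds} I.~Dynnikov and A.~Skripchenko, On typical leaves of a measured
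foliated 2-complex of thin type, arXiv:1309.4884.

\bibitem{gjll} D.~Gaboriau, A.~Jaeger, G.~Levitt and M.~Lustig, An index for
counting fixed points of automorphisms of free groups, {\em Duke Math. J.}
93 (1998), 425--452.

\bibitem{gl} D.~Gaboriau and G.~Levitt, The rank of actions on $\R$-trees,
{\em Ann. Sci. \'Ecole Norm. Sup.} 28 (1995), 549--570.

\bibitem{hm} M.~Handel and L.~Mosher, Parageometric outer automorphisms of
free groups, {\em Trans. Amer. Math. Soc.} 359 (2007), 3153--3183.

\bibitem{harr} N.~Harrison, Real length functions in groups, {\em Trans.
Amer. Math. Soc.} 174 (1972), 77--106.

\bibitem{hw} C.~Horbez and R.~D.~Wade, Commensurations of subgroups of
$\mathrm{Out}(F_N)$, arXiv:1901.07433.

\bibitem{kl} I.~Kapovich and M.~Lustig, Invariant laminations for
irreducible automorphisms of free groups, {\em Q. J. Math.} 65 (2014),
1241--1275.

\bibitem{keane} M.~Keane, Non-ergodic interval exchange transformations,
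{\em Israel J. Math.} 26 (1977), 188--196.

\bibitem{lev} G.~Levitt, Graphs of actions on $\R$-trees, {\em Comment.
Math. Helv.} 69 (1994), 28--38.

\bibitem{ll} G.~Levitt and M.~Lustig, Irreducible automorphisms of $F_n$
have north-south dynamics on compactified outer space, {\em J. Inst. Math.
Jussieu} 2 (2003), 59--72.

\bibitem{mart} R.~Martin, Non-uniquely ergodic foliations of thin type,
{\em Ergodic Theory Dynam. Systems} 17 (1997), 667--674.

\bibitem{npr} H.~Namazi, A.~Pettet and P.~Reynolds, Ergodic decompositions
for folding and unfolding paths in Outer space, arXiv:1410.8870.

\bibitem{rey} P.~Reynolds, Reducing systems for very small trees,
arXiv:1211.3378.

\end{thebibliography}

\end{document}
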